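\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}[1]{\mathbb S^{#1}}
\newcommand{\Hei}[1]{\mathbb H^{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Highly degenerate CR maps of spheres]{A short proof of the classification of highly degenerate CR maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Sala, Lamel, Reiter and Son proved that a smooth CR map from the three-dimensional sphere to the $(2N-1)$-dimensional sphere which is tangentially $(2,N-3)$-degenerate at a point is quadratic or belongs to one of two explicit cubic families. Their proof is a case analysis of the $4$-jet, assisted by computer algebra. We give a short proof which can be checked by hand. A degree count shows that the map is at most cubic. In the cubic case the mapping equation, taken at the points of one distinguished line, gives three equations for a rational function of degree one or two. The two possible degrees give the two families.
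\end{abstract}

\maketitle

\section{Introduction}

Holomorphic maps between the unit spheres $\Sph{2n-1}\subset\C^n$ are among the basic objects of CR geometry. To study them near a point, one usually replaces the sphere by the Heisenberg hypersurface
\[
\Hei{2n-1}=\{(z,w)\in\C^{n-1}\times\C:\im w=\|z\|^2\}.
\]
Two such \emph{sphere maps} are \emph{equivalent} if they differ by automorphisms of the source and the target. They are \emph{isotropically equivalent} if these automorphisms fix the base points.

For $2\le n\le N\le 2n-2$, every nonconstant sphere map $\Sph{2n-1}\to\Sph{2N-1}$ is equivalent to the linear embedding, by work of Alexander, Webster, Faran and Huang; see \cite{Huang99}. For $n=2$ this range ends at $N=2$. Faran \cite{Faran82} found four classes for $N=3$, and other proofs of his theorem are given in \cite{CS89,Reiter16}. Continuous families appear for $N\ge4$ \cite{DAngelo88}. The quadratic maps were classified by Lebl \cite{Lebl11}. Recent work includes normal forms for cubic maps \cite{DGHKLXZ} and the sharp degree bound for $N=4$ \cite{HSY}.

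Della Sala, Lamel, Reiter and Son \cite{dSLRS} classified the maps from $\Sph3$ which are \emph{tangentially $(2,N-3)$-degenerate} at a point. Geometrically, the condition says that a generic complex line through the point is mapped to a plane curve which has no inflection there; see Section~\ref{sec:deg}. The purpose of this paper is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{dSLRS}}]\label{thm:main}
Let $H\colon(\Hei3,0)\to(\Hei{2N-1},0)$ be a smooth CR map, tangentially $(2,N-3)$-degenerate at $0$. Unless $H$ is quadratic, it is isotropically equivalent to
\[
\frac1\delta\Bigl(z\beta+\frac i2w\zeta\phi,\ (z^2+aw^2)\phi,\ q_3\phi,\ q_4\phi,\ 0,\dots,0,\ w\beta\Bigr),
\]
where $\zeta=z-i\lambda w$, $\phi=1+2\lambda z-iaw$, and the remaining data are of one of two types.
\begin{itemize}
\item[(i)] $N\ge4$, $a=0$, $\mu>1/6$, $0<\lambda\le\sqrt{\mu(6\mu-1)/3}$, and
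\begin{gather*}
\beta=1-i\mu w,\qquad q_3=w(a_3z+b_3w),\qquad q_4=b_4w^2,\\
\delta=1-i\mu w-i\lambda zw-(2\lambda^2+\mu/2)w^2-2\lambda\mu zw^2+2i\lambda^2\mu w^3,\\
a_3=\tfrac12\sqrt{6\mu-1},\qquad b_3=\frac{i\lambda}{4a_3},\qquad b_4=\sqrt{\tfrac14(2\mu^2-\lambda^2)-|b_3|^2}.
\end{gather*}
If $N=4$, then $\lambda=\sqrt{\mu(6\mu-1)/3}$, so that $q_4=0$.
\item[(ii)] $\lambda\ge0$, $a\le-1/16$, and
\begin{gather*}
\beta=(1+iaw)^2-4a\zeta^2,\qquad q_3=\tfrac12\sqrt{-(1+16a)}\,w\zeta,\qquad q_4=0,\\
\begin{aligned}
\delta={}&1+2iaw-4az^2+i\lambda(8a-1)zw-(a^2-4a\lambda^2-a+2\lambda^2)w^2\\
&-2iaz^2w-3a\lambda zw^2+ia^2w^3.
\end{aligned}
\end{gather*}
If $N=3$, then $a=-1/16$, so that $q_3=0$.
\end{itemize}
For $N\le4$, vanishing components are omitted so as to leave $N$ components.
\end{theorem}

\begin{remark}
Multiplying out gives the formulas of \cite{dSLRS}, where the numerator and denominator in (ii) are doubled. The square root in $b_4$ is missing from the statement in the arXiv version. The example $\lambda=\mu=1$ given there has $b_4=1/\sqrt5$, in agreement with the formula above.
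\end{remark}

We also recover two consequences drawn in \cite{dSLRS}. The first is the fact behind the local rigidity proved there. In both statements subspaces are complex affine subspaces.

\begin{corollary}\label{cor:finite}
A map of type \textup{(i)} or \textup{(ii)} whose image lies in no three-dimensional subspace is tangentially $(2,N-3)$-degenerate at only finitely many points of the sphere.
\end{corollary}

\begin{theorem}[{\cite[Theorem 2]{dSLRS}}]\label{thm:const}
Let $H\colon\Sph3\to\Sph{2N-1}$ be a smooth CR map whose image lies in no three-dimensional subspace. Then $H$ has constant degeneracy $N-3$ on some nonempty open set if and only if it is quadratic.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{dSLRS} solves a series of overdetermined systems for the $4$-jet of $H$. It then derives three functional equations in each of several cases and subcases, with the help of Mathematica. We compute no higher jets. Instead we first bound the degree of $H$ by three, which requires only the degrees of certain coefficients and not their values. A cubic $H$ turns out to map a distinguished line into its tangent plane at the base point. At the points of this line the mapping equation loses all terms involving the normal components, and what remains is solved in a few lines. Positivity enters only at the end, where it gives the ranges of the parameters.

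Several ingredients have earlier sources. Studying sphere maps as maps which take lines to planes is the idea of Faran \cite{Faran82}. Bounding the degree by differentiating along Segre varieties is the method of Meylan \cite{Meylan06}; Timorin \cite[Proposition 2.1]{Timorin} makes a similar count for maps taking lines to plane curves. Lemma~\ref{lem:normal} is a version of the normalization of Huang \cite{Huang99} and of the factorization in \cite[Sections 3 and 4]{dSLRS}. Recovering components from their squared norm is a standard device of D'Angelo \cite{DAngelo93}. For Theorem~\ref{thm:const} alone, a lemma of Hu, Shi and Yuan on linear systems \cite[Lemma 2.2]{HSY} offers another short route. Their argument varies a line in the whole dual plane, so it does not apply to Theorem~\ref{thm:main}, where only a pencil of lines is available. Apart from elementary facts, our proofs use only the rationality theorem and the Hopf lemma, both recalled in Section~\ref{sec:maps}.

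Section~\ref{sec:prelim} fixes coordinates and restates the hypothesis. Section~\ref{sec:normal} contains a partial normal form and the degree bound. In Section~\ref{sec:initial} we reduce the cubic case to one identity. Section~\ref{sec:proof} solves this identity and ends with the proofs of Corollary~\ref{cor:finite} and Theorem~\ref{thm:const}.

\section{Preliminaries}\label{sec:prelim}

We write $\langle\xi,\eta\rangle=\sum\xi_k\eta_k$ and $e_1=(1,0,\dots,0)$. The function $\bar h$ is obtained from $h$ by conjugating its coefficients. All lines and planes are complex.

\subsection{The sphere and its automorphisms}
The projective change of coordinates
\[
(t,u)=(2iz/w,\ 2i/w),\qquad (z,w)=(t/u,\ 2i/u)
\]
sends $0$ to infinity and the Heisenberg hypersurface to $\{u+\bar u=\|t\|^2\}$. The lines through $0$ transversal to $\{w=0\}$ become the \emph{vertical} lines $t=\mathrm{const}$. The automorphisms fixing $0$ become the \emph{similarities}
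\begin{equation}\label{eq:sim}
(t,u)\mapsto\bigl(Mt+b,\ ru+\langle Mt,\bar b\rangle+\gamma\bigr),\qquad r>0,\quad M/\sqrt r\text{ unitary},\quad 2\re\gamma=\|b\|^2 .
\end{equation}
A similarity $\sigma$ of $\C^2$ extends to a similarity $\sigma'$ of $\C^N$, with the same scalar $M$ and with $be_1$ in place of $b$. To \emph{conjugate} a map by $\sigma$ is to compose it with $\sigma$ on the right and with $\sigma'^{-1}$ on the left.

\subsection{CR maps}\label{sec:maps}
By theorems of Forstneri\v c \cite{Forstneric89} and Cima--Suffridge \cite{CS90}, a germ of a smooth CR map from $\Sph3$ to $\Sph{2N-1}$ extends to a rational map whose reduced denominator has no zero on the closed ball. Thus a nonconstant $H=(f,g)\colon(\Hei3,0)\to(\Hei{2N-1},0)$ is rational, and its reduced denominator does not vanish at $0$. It satisfies the mapping equation
\begin{equation}\label{eq:map0}
g(z,w)-\bar g(\chi,\tau)=2i\langle f(z,w),\bar f(\chi,\tau)\rangle\qquad\text{for }w-\tau=2iz\chi .
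\end{equation}
Setting $\chi=\tau=0$ gives $g(z,0)=0$, and the Hopf lemma gives $g_w(0)\ne0$. So $g/w$ is holomorphic and nonzero at $0$.

The reduced homogeneous components of $H$ have finitely many common zeros in $\mathbb P^2$, called \emph{base points}, and $0$ is not among them. A generic line through $0$ therefore avoids them. Hence \emph{the degree of $H$ equals the degree of its restriction to a generic vertical line}.

In the new coordinates $H$ becomes $(F,G)=(2if/g,\ 2i/g)$, and \eqref{eq:map0} becomes
\begin{equation}\label{eq:map1}
G+\bar G=\langle F,\bar F\rangle\qquad\text{for }u+v=ts .
\end{equation}
Here and below, unbarred functions are evaluated at $(t,u)$ and barred ones at $(s,v)$.

\subsection{Degeneracy}\label{sec:deg}
Let $L=\partial_\chi-2iz\partial_\tau$. At a point with $w-\tau=2iz\chi$, let $E_k$ be the span of $L\bar f,\dots,L^k\bar f$, and let $E=\bigcup_kE_k$. The \emph{degeneracy} of $H$ at this point is $N-1-\dim E$; see \cite{Lamel01}. We call $H$ \emph{tangentially $(2,N-3)$-degenerate at $0$} if
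\begin{equation}\tag{D}\label{D}
E=E_2\ \text{ and }\ \dim E=2\qquad\text{at }(z,0,0,0),\text{ for generic }z .
\end{equation}
The definition in \cite[Section 2.4]{dSLRS} also involves $\dim E$ at special values of $z$, and \cite[Section 2.7]{dSLRS} takes $f_z(0)$ and $f_{zz}(0)$ to be independent. Both versions imply \eqref{D}, and \eqref{D} is all that we use.

The vectors $L^k\bar f$ are conjugate to the derivatives of $f$ along the Segre line of $(z,w)$. On this line $g$ is an affine function of $f$, by \eqref{eq:map0}. So $\dim E$ is the dimension of the affine span of the image of the line under $H$. The Segre lines of the points $(z,0)$ pass through $0$. Thus \eqref{D} says that a generic line through $0$ is mapped into a plane, and that the first two derivatives of $H$ along it are independent at $0$.

On a vertical line we have $H=g\cdot(F/2i,1)$, and $g$ has a simple zero at $u=\infty$. Hence \eqref{D} is equivalent to the following condition, which is clearly invariant under similarities.
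\begin{itemize}
\item[(D$'$)] For generic $t$, the function $F(t,\cdot)$ takes its values in an affine line, and the coefficient of $1/u$ in its expansion at infinity is nonzero.
\end{itemize}

\section{Partial normal form}\label{sec:normal}

From now on $H$ satisfies \eqref{D}. In particular $\deg H\ge2$, since a map of degree one takes lines to lines.

\begin{lemma}\label{lem:normal}
After composition with a similarity of the target we have, as $u\to\infty$,
\[
F=te_1+A\,p(t),\qquad G=u+B,\qquad A=\frac1u+O(u^{-2}),\qquad B=\frac{m(t)}u+O(u^{-2}).
\]
Here $A$ and $B$ are scalar rational functions, and $p=(p_1,\dots,p_{N-1})\not\equiv0$ is a polynomial of degree at most two. With $K(t,s)=\langle p(t),\bar p(s)\rangle$, the mapping equation reads
\begin{equation}\label{eq:map2}
B+\bar B=sp_1A+t\bar p_1\bar A+KA\bar A\qquad\text{for }u+v=ts .
\end{equation}
If $p_1$ is a real multiple of $t$, then $m$ is a real constant.
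\end{lemma}

\begin{proof}
Since $g/w$ is a unit, $(F,G)=u\,h(t/u,1/u)$, where $h$ is holomorphic at $0$ and $h(0)=(0,r)$ with $r\ne0$. In the expansion of $(F,G)$ at $u=\infty$, the coefficient of $u^{-k}$ is therefore a polynomial in $t$ of degree at most $k+1$. In particular,
\[
F=t\nu+b+O(1/u),\qquad G=ru+\eta t+\gamma+O(1/u)
\]
with constant $\nu,b,\eta,\gamma$. Letting $u\to\infty$ in \eqref{eq:map1} gives $r=\|\nu\|^2$, $\eta=\langle\nu,\bar b\rangle$ and $2\re\gamma=\|b\|^2$. We compose with the inverse of a similarity \eqref{eq:sim} with $Me_1=\nu$, and obtain $(F,G)=(te_1,u)+O(1/u)$.

Let $p(t)$ be the coefficient of $1/u$ in $F$. By (D$'$), $p\not\equiv0$ and $F-te_1$ is a multiple of $p(t)$. This gives the stated form, and \eqref{eq:map1} turns into \eqref{eq:map2}. The terms of order $1/u$ in \eqref{eq:map2} give $m(t)-\bar m(s)=sp_1(t)-t\bar p_1(s)$, which implies the last claim.
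\end{proof}

\begin{lemma}\label{lem:degree}
Either $H$ is quadratic, or $\deg H=3$, $\deg p=2$ and $p_1=-\kappa t+\mathrm{const}$ with $\kappa>0$.
\end{lemma}

\begin{proof}
Write \eqref{eq:map2} as
\begin{equation}\label{eq:map3}
B-A\omega=t\bar A\bar p_1-\bar B,\qquad \omega=sp_1+\langle p,\bar A\bar p\rangle .
\end{equation}
We fix a generic large $t$, put $v=ts-u$, and expand at $s=\infty$.

Each of $\bar A\bar p$ and $\bar B$ has the form $v\,h(s/v,1/v)$ with $h$ holomorphic at $0$. This equals $s\,\tilde h(t-u/s,1/s)$, where $\tilde h(\theta,\varepsilon)=\theta\,h(1/\theta,\varepsilon/\theta)$ is holomorphic near $(t,0)$. By Taylor's formula, the coefficient of $s^{1-n}$ is a polynomial in $u$ of degree at most $n$, and its $u^n$-coefficient is $(-1)^n\partial_\theta^n\tilde h(t,0)/n!$.

Write $Ap=\sum_{k\ge1}R_k(t)u^{-k}$, so that $R_1=p$, and let $\ell_k$ be the coefficient of $t^{k+1}$ in $R_k$. For $\bar A\bar p$ the function $\tilde h(t,0)$ is then $\Psi(t)=\sum_{k\ge1}\bar\ell_kt^{-k}$. Hence $\omega=\omega_0s+\omega_1+\omega_2/s+\cdots$ with
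\[
\omega_0=p_1+\langle p,\Psi\rangle,\qquad
\omega_1=-\langle p,\Psi'\rangle u+\cdots,\qquad
\omega_2=\tfrac12\langle p,\Psi''\rangle u^2+\cdots,
\]
where the omitted terms have lower degree in $u$. Comparing powers of $s$ in \eqref{eq:map3}, we find that
\[
A\omega_0,\qquad B-A\omega_1,\qquad A\omega_2\qquad\text{are polynomials in }u .
\]
Since $A\sim1/u$, it follows that $\omega_0=0$, that is, $p_1=-\langle p,\Psi\rangle$.

\emph{Suppose that $\deg p=2$}, and put $\kappa=\|\ell_1\|^2>0$. As $t\to\infty$ we have $\langle p,\Psi\rangle=\kappa t+O(1)$ and $\langle p,\Psi''\rangle\sim2\kappa/t$. So $p_1=-\kappa t+\mathrm{const}$, and $\omega_2$ has degree exactly two in $u$. It is a common denominator of $A$ and $B$. Hence $\omega_2\cdot(1,F,G)$ is a polynomial in $u$ of degree three, and $\deg H\le3$.

\emph{Suppose that $\deg p\le1$.} Then $\ell_1=0$, so $p_1=-\langle p,\Psi\rangle=O(1/t)$. Hence $p_1=0=\langle p,\Psi\rangle$, and $m$ is a real constant. Each $R_k$ is a scalar rational function times $p$, so each $\ell_k$ is a multiple of the leading coefficient of $p$. Therefore $\langle p,\Psi\rangle=0$ forces $\Psi=0$, and $\omega_1$ does not depend on $u$. The polynomial $B-A\omega_1$ then vanishes at infinity, so $B=mA$. Now \eqref{eq:map2} reads
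\[
m\,(1/A+1/\bar A)=K\not\equiv0 .
\]
Differentiating in $u$ gives $\partial_u(1/A)=\partial_v(1/\bar A)$ for $u+v=ts$. So $\partial_u(1/A)$ is constant along generic lines, and hence constant. Thus $(1,F,G)/A$ is a polynomial in $u$ of degree two, and $H$ is quadratic.
\end{proof}

\section{Initial form}\label{sec:initial}

\begin{lemma}\label{lem:initial}
Let $\deg H=3$. After a conjugation, $p_1=-t$, $A=D/P$ and $B=Q/P$, where
\[
D=u-\epsilon/2,\qquad P=D^2+c(t)D+x(t),\qquad Q=mD+y(t).
\]
Here $\epsilon,m\in\R$, and $c,x,y$ are polynomials with $\deg c\le1$, $\deg x\le2$, $\deg y\le2$ and $x\not\equiv0$. The function $j(s)=-\bar y(s)/\bar x(s)$ satisfies $j(\infty)=1$ and
\begin{equation}\label{eq:key}
(ts+m)(ts-\epsilon)+y(t)=j(s)\bigl[(ts-\epsilon)^2+c(t)(ts-\epsilon)+x(t)\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
K=(ts+m)\bigl(ts-\epsilon+c(t)+\bar c(s)\bigr)-y(t)-\bar y(s).
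\end{equation}
\end{lemma}

\begin{proof}
Conjugation by \eqref{eq:sim} preserves the form of Lemma~\ref{lem:normal} and replaces $p(t)$ by $p(Mt+b)/(M|M|^2)$. By Lemma~\ref{lem:degree} we can thus arrange $p_1=-t$, and then $m$ is a real constant.

The reduced numerator of $g$ is $w$ times a polynomial of degree at most two which does not vanish at $0$. So $F$ and $G$ have a common denominator $P(t,u)=u^2+\cdots$ of total degree two, such that $(P,PF,PG)$ is a reduced system of polynomials of degree at most three.

Put $Q=PB$ and $D=PA$. Then $Q$ and $Dp$ are polynomials of degree at most three. The behaviour of $A$ and $B$ at $u=\infty$ gives $Q=mu+Q_0(t)$ and $D=u-d(t)$. Since $d\,p$ is a polynomial of degree at most three, while $p_1=-t$ and $\deg p=2$, we have
\[
d(t)=d_{-1}/t+d_0+d_1t .
\]
Clearing denominators in \eqref{eq:map2} gives
\begin{equation}\label{eq:map4}
(Q+tsD)\bar P+(\bar Q+ts\bar D)P=KD\bar D\qquad\text{for }u+v=ts .
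\end{equation}

Let $x(t)=P(t,d(t))$ and $y(t)=Q(t,d(t))$. We evaluate \eqref{eq:map4} at $v=\bar d(s)$, where $\bar D=0$, and obtain $(Q+tsD)\bar x+\bar yP=0$. If $x\equiv0$, then also $y\equiv0$, and the whole curve $u=d(t)$ would consist of base points. So $x\not\equiv0$, and with $j=-\bar y/\bar x$ we have
\begin{equation}\label{eq:key0}
Q+tsD=j(s)\,P\qquad\text{for }u=ts-\bar d(s).
\end{equation}

Both sides of \eqref{eq:key0} are polynomials in $t$. As $P$ and $tD$ have total degree two, $\deg Q_0\le2$. The coefficients of $t^2$ in $Q+tsD$ and in $P$ are both monic quadratics in $s$, so $j(\infty)=1$. At $t=0$ we get
\[
Q_0(0)-m\bar d(s)-d_{-1}s=j(s)\,P\bigl(0,-\bar d(s)\bigr).
\]
As $s\to\infty$, the left side is $O(s)$ and the right side is $\bar d_1^{\,2}s^2+O(s)$. Hence $d_1=0$. Then $\bar d(s)$ and the right side are bounded, so $d_{-1}=0$ as well.

Thus $d$ is constant. Conjugating by an imaginary translation of $u$, we make it real, say $d=\epsilon/2$. Then $P$ and $Q$ have the stated form, and \eqref{eq:key0} becomes \eqref{eq:key}. Finally, dividing \eqref{eq:map4} by $D\bar D$ gives, for $D+\bar D=ts-\epsilon$,
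\begin{equation}\label{eq:map5}
K=\Bigl(ts+m+\frac yD\Bigr)\Bigl(\bar D+\bar c+\frac{\bar x}{\bar D}\Bigr)+\Bigl(ts+m+\frac{\bar y}{\bar D}\Bigr)\Bigl(D+c+\frac xD\Bigr).
\end{equation}
Letting $D\to\infty$ yields \eqref{eq:K}.
\end{proof}

\begin{remark}
In \cite{dSLRS} the normal components are written as multiples of one holomorphic function, with either quadratic or linear factors. The linear case is reduced to the quadratic one by a long computation, and the authors ask for a direct argument. For cubic maps this reduction is the equation $d_{-1}=0$ above.
\end{remark}

\section{Proof of the classification}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:degree} we may assume that $\deg H=3$, and we take $H$ as in Lemma~\ref{lem:initial}. This form is preserved under conjugation by the rotations $t\mapsto e^{i\theta}t$, which simply substitute $e^{i\theta}t$ for $t$ in $c$, $x$ and $y$.

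Let $c_k,x_k,y_k$ be the coefficients of $t^k$ in $c,x,y$. The coefficient of $t$ in \eqref{eq:key} gives
\[
(m-\epsilon)s+y_1=j(s)\bigl((c_0-2\epsilon)s+x_1-\epsilon c_1\bigr).
\]
Since $j(\infty)=1$, we get $c_0=m+\epsilon$. So \eqref{eq:key} amounts to the three equations
\begin{align}
s^2+y_2&=j(s)\,(s^2+c_1s+x_2),\label{eq:a}\\
(m-\epsilon)s+y_1&=j(s)\,\bigl((m-\epsilon)s+x_1-\epsilon c_1\bigr),\label{eq:b}\\
y_0-m\epsilon&=j(s)\,(x_0-m\epsilon).\label{eq:c}
\end{align}
If $j\equiv1$, they give $c_1=0$ and $x=y$, whence $j=-\bar y/\bar x=-1$, a contradiction. So $j$ has degree one or two, and \eqref{eq:c} gives $x_0=y_0=m\epsilon$.

\subsection{Case I: $j$ has degree one}
Write $j=(s+\alpha)/(s+\alpha')$ with $\alpha\ne\alpha'$. By \eqref{eq:a}, $y_2=-\alpha^2$ and $s^2+c_1s+x_2=(s-\alpha)(s+\alpha')$. By \eqref{eq:b}, $y_1=(m-\epsilon)\alpha$ and $x_1-\epsilon c_1=(m-\epsilon)\alpha'$. Thus
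\[
c_1=\alpha'-\alpha,\qquad x=(m-\alpha t)(\epsilon+\alpha't),\qquad y=(m-\alpha t)(\epsilon+\alpha t).
\]
As $x\not\equiv0$, the relation $\bar j(t)x(t)+y(t)=0$ reduces to
\[
(t+\bar\alpha)(\epsilon+\alpha't)+(t+\bar\alpha')(\epsilon+\alpha t)=0 .
\]
This means that $\alpha'=-\alpha$ and $\epsilon=|\alpha|^2$. After a rotation, $\alpha=2\lambda>0$. We put $a=0$ and define $\mu$ by $m=\epsilon+2\mu$. Then
\begin{equation}\tag{I}\label{I}
x=(m-2\lambda t)(\epsilon-2\lambda t),\qquad y=(m-2\lambda t)(\epsilon+2\lambda t).
\end{equation}

\subsection{Case II: $j$ has degree two}
Both sides of \eqref{eq:b} must now vanish, so $m=\epsilon$, $y_1=0$ and $x_1=\epsilon c_1$. By \eqref{eq:a},
\[
\frac{s^2+y_2}{s^2+c_1s+x_2}=j(s)=-\frac{\bar y_2s^2+\epsilon^2}{\bar x_2s^2+\epsilon\bar c_1s+\epsilon^2},
\]
and both fractions are in lowest terms. Hence $x_2\ne0$, $y_2=-x_2$, $|x_2|^2=\epsilon^2$ and $\epsilon\bar c_1=\bar x_2c_1$. After a rotation, $x_2=\epsilon$, and then $c_1$ is real. Replacing $t$ by $-t$ if necessary, we have $c_1=-4\lambda$ with $\lambda\ge0$. We define $a$ by $\epsilon=4\lambda^2-4a$. Then
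\begin{equation}\tag{II}\label{II}
x=\epsilon(t^2-4\lambda t+\epsilon),\qquad y=\epsilon(\epsilon-t^2).
\end{equation}

\subsection{Return to the original coordinates}
In both cases $\epsilon=4\lambda^2-4a$ and $c=m+\epsilon-4\lambda t$. We pass to the coordinates
\[
T=t-2\lambda,\qquad U=u-2\lambda t+2\lambda^2,
\]
and apply the corresponding similarity in the target. The map becomes
\[
(Te_1+Dp/P,\ U+S/P),\qquad S=Q+2\lambda tD=(m+2\lambda t)D+y .
\]
Since $D+\epsilon-2\lambda t=U-2a$, formulas \eqref{I} and \eqref{II} give
\begin{align*}
\text{I:}\quad&P=U(U+2\mu),&&S=(m+2\lambda t)U+8\lambda\mu t,\\
\text{II:}\quad&P=(U-2a)^2-4at^2,&&S=(m+2\lambda t)(U-2a)+4at^2 .
\end{align*}

Now put $z=T/U$ and $w=2i/U$, so that $t/U=\zeta$ and $D/U=\phi$. Then
\[
H=\frac{(z\beta e_1+\phi q,\ w\beta)}\delta,\qquad\text{where}\quad\beta=\frac P{U^2},\quad q=\frac p{U^2},\quad\delta=\beta+\frac S{U^3}.
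\]
The components of $q$ are quadratic forms in $(z,w)$, and $q_1=-t/U^2=\frac i2w\zeta$. Substituting $1/U=-iw/2$, we find
\begin{align*}
\text{I:}\quad&\beta=1-i\mu w,&&\delta=\beta-\tfrac i2w\bigl(2\lambda\zeta-\tfrac i2mw\bigr)-2\lambda\mu w^2\zeta,\\
\text{II:}\quad&\beta=(1+iaw)^2-4a\zeta^2,&&\delta=\beta-\tfrac i2w\bigl(2\lambda\zeta-\tfrac i2mw\bigr)(1+iaw)-2iaw\zeta^2 .
\end{align*}
With $m=4\lambda^2+2\mu$ and $m=4\lambda^2-4a$ respectively, these are the polynomials in Theorem~\ref{thm:main}\,(i) and (ii).

It remains to find $q_2,\dots,q_{N-1}$. We use \eqref{eq:K} with $s=\bar t$. In Case I, writing $\Sigma=4\lambda\re T$, it gives
\begin{align*}
\|p\|^2&=(|T|^2+2\mu+2\epsilon+\Sigma)(|T|^2+4\mu-\Sigma)-2\re\bigl[(2\mu-2\lambda T)(2\epsilon+2\lambda T)\bigr]\\
&=|T|^4+6\mu|T|^2+8\mu^2 .
\end{align*}
In Case II it gives
\begin{align*}
\|p\|^2&=(|t|^2+\epsilon)(|t|^2+3\epsilon-8\lambda\re t)-2\epsilon\re(\epsilon-t^2)\\
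&=|t^2-4\lambda t+\epsilon|^2+(4\epsilon-16\lambda^2)|t|^2=|T^2-4a|^2-16a|t|^2 .
\end{align*}
Subtracting $|p_1|^2=|t|^2$ and dividing by $|U|^4$, we obtain
\[
\sum_{k=2}^{N-1}|q_k|^2=|z^2+aw^2|^2+\frac{|w|^2}4\cdot
\begin{cases}
6\mu|z|^2+2\mu^2|w|^2-|\zeta|^2&\text{in Case I},\\
-(1+16a)|\zeta|^2&\text{in Case II}.
\end{cases}
\]

The left side shows that the Hermitian coefficient matrix of this polynomial, in the basis $z^2+aw^2$, $zw$, $w^2$, is positive semidefinite of rank at most $N-2$. This matrix is the Gram matrix of the coefficient vectors of $(q_2,\dots,q_{N-1})$. It therefore determines $(q_2,\dots,q_{N-1})$ up to a unitary transformation, which is an automorphism of the target fixing $0$.

In Case II we conclude that $a\le-1/16$, with equality if $N=3$, and that $q_2,q_3,q_4$ may be taken as in (ii).

In Case I the block belonging to $zw$ and $w^2$ is
\[
\frac14\begin{pmatrix}6\mu-1&-i\lambda\\ i\lambda&2\mu^2-\lambda^2\end{pmatrix},
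\qquad\text{with determinant }\ \frac\mu8\bigl(\mu(6\mu-1)-3\lambda^2\bigr).
\]
As $\lambda>0$, it is positive semidefinite exactly when $\mu>1/6$ and $3\lambda^2\le\mu(6\mu-1)$. Its rank is one if equality holds, and two otherwise. So $N\ge4$, and equality holds if $N=4$. Completing the square writes the block as $|w(a_3z+b_3w)|^2+|b_4w^2|^2$, which gives (i). This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
Conversely, all the maps listed are sphere maps. The data \eqref{I} and \eqref{II} satisfy \eqref{eq:a}--\eqref{eq:c}, and hence \eqref{eq:key}. That identity and its conjugate say that the right side of \eqref{eq:map5}, as a function of $D$, has no poles. It therefore equals its limit \eqref{eq:K}, and the mapping equation holds.
\end{remark}

\subsection{Properties of the maps}
A line is mapped into a plane exactly when the homogeneous components of $H$, restricted to it, span a space of dimension at most three. Such lines form an algebraic subset of the dual projective plane.

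\begin{lemma}\label{lem:lines}
Suppose that $H$ is cubic and satisfies \eqref{D}, and that its image lies in no three-dimensional subspace. Then some line is not mapped into a plane.
\end{lemma}

\begin{proof}
In the form of Lemma~\ref{lem:initial}, the homogeneous components are $P$, $t(P-D)$, $uP+Q$ and $Dp_k$ for $k\ge2$. By the assumption on the image, the span $V$ of $p_2,\dots,p_{N-1}$ has dimension at least two.

Suppose that all lines are mapped into planes. Choose $t_0$ with $x(t_0)\ne0$, and restrict to the line $D=b(t-t_0)$, where $b\ne0$. On this line $P$ does not vanish at $t_0$. So the combinations of components which vanish at $t_0$ form a space of dimension at most two. This space contains $(t-t_0)V$ and
\[
t(P-D)-t_0P=(t-t_0)(P-bt).
\]
Hence $\dim V=2$, and
\[
P-bt=b^2(t-t_0)^2+b\bigl(c(t)(t-t_0)-t\bigr)+x(t)\in V\qquad\text{for all }b\ne0 .
\]
It follows that $(t-t_0)^2\in V$ for all but finitely many $t_0$. Thus $\dim V=3$, a contradiction.
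\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The maps listed are cubic and satisfy (D$'$). By Lemma~\ref{lem:lines}, the lines mapped into planes form a proper algebraic subset of the dual plane. This subset contains only finitely many pencils, and it contains the pencil through each point in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $k$ be the dimension of the affine span of the image of a generic line. The Segre lines of the points of any open piece of $\Sph3$ are Zariski dense in the dual plane. By Section~\ref{sec:deg}, $H$ therefore has constant degeneracy $N-3$ on some open set if and only if $k=2$.

There are a point $Z_0\in\Sph3$ and a direction $\xi$ for which $dH(Z_0)\xi$ and $d^2H(Z_0)(\xi,\xi)$ are independent. Otherwise, by the identity theorem, these two vectors would be dependent at every point and in every direction. Then $H$ would take lines to lines, and its image would lie in one of its tangent planes, contrary to the hypothesis. In particular $k\ge2$.

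If $H$ is quadratic, then $k\le2$, so $k=2$. Conversely, if $k=2$, then all lines are mapped into planes and \eqref{D} holds at $Z_0$. By Lemmas~\ref{lem:degree} and~\ref{lem:lines}, $H$ is quadratic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS89}
J.~A. Cima and T.~J. Suffridge, \emph{Proper holomorphic mappings from the two-ball to the three-ball}, Trans. Amer. Math. Soc. 311 (1989), 227--239.

\bibitem{CS90}
J.~A. Cima and T.~J. Suffridge, \emph{Boundary behavior of rational proper maps}, Duke Math. J. 60 (1990), 135--138.

\bibitem{DAngelo88}
J.~P. D'Angelo, \emph{Proper holomorphic maps between balls of different dimensions}, Michigan Math. J. 35 (1988), 83--90.

\bibitem{DAngelo93}
J.~P. D'Angelo, \emph{Several Complex Variables and the Geometry of Real Hypersurfaces}, CRC Press, 1993.

\bibitem{DGHKLXZ}
E. Danielsen-Jensen, D. Grundmeier, A. Al Helal, V.~D. Kunz, J. Lebl, M. Xiao and W. Zhu, \emph{Degree-three rational sphere maps: sharp denominator region and Gram normal forms}, arXiv:2608.29451.

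\bibitem{dSLRS}
G. della Sala, B. Lamel, M. Reiter and D.~N. Son, \emph{On highly degenerate CR maps of spheres}, J. Geom. Anal. 34 (2024), doi:10.1007/s12220-023-01495-4. Numbering refers to arXiv:2210.13525.

\bibitem{Faran82}
J.~J. Faran, \emph{Maps from the two-ball to the three-ball}, Invent. Math. 68 (1982), 441--475.

\bibitem{Forstneric89}
F. Forstneri\v c, \emph{Extending proper holomorphic mappings of positive codimension}, Invent. Math. 95 (1989), 31--61.

\bibitem{HSY}
T. Hu, M. Shi and P. Yuan, \emph{Sharp degree bound for rational proper maps from $\mathbb B^2$ to $\mathbb B^4$}, arXiv:2609.15698.

\bibitem{Huang99}
X. Huang, \emph{On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. 51 (1999), 13--33.

\bibitem{Lamel01}
B. Lamel, \emph{Holomorphic maps of real submanifolds in complex spaces of different dimensions}, Pacific J. Math. 201 (2001), 357--387.

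\bibitem{Lebl11}
J. Lebl, \emph{Normal forms, Hermitian operators, and CR maps of spheres and hyperquadrics}, Michigan Math. J. 60 (2011), 603--628.

\bibitem{Meylan06}
F. Meylan, \emph{Degree of a holomorphic map between unit spheres from $\C^2$ to $\C^n$}, Proc. Amer. Math. Soc. 134 (2006), 1023--1030.

\bibitem{Reiter16}
M. Reiter, \emph{Classification of holomorphic mappings of hyperquadrics from $\C^2$ to $\C^3$}, J. Geom. Anal. 26 (2016), 1370--1414.

\bibitem{Timorin}
V. Timorin, \emph{Planarizations and maps taking lines to linear webs of conics}, arXiv:1108.1612.

\end{thebibliography}

\end{document}
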